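\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\D{\mathrm D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\newtheorem{rem}{Remark}[section]
\begin{document}

\title[Generalised energy conservation by interpolation]
{Generalised energy conservation for wave equations with variable speed by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided energy estimate of Hirosawa and Wirth
for wave equations with increasing and rapidly oscillating speed. The point is
that stabilisation and the bounds on $m$ derivatives of the coefficient imply,
by interpolation in $L^1$, an integral bound on its second derivative. One
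classical corrected energy therefore suffices for every $m$.
\end{abstract}
\maketitle

\section{Model problem}
Let $u$ be the solution of
\begin{equation}\label{eq:CP}
u_{tt}-a^2(t)\Delta u=0,\qquad u(0,\cdot)=u_1\in H^1(\R^n),\quad
\D_tu(0,\cdot)=u_2\in L^2(\R^n),
\end{equation}
where $\D_t=-\mathrm i\partial_t$ and the speed $a(t)=\lambda(t)\omega(t)$
consists of a monotone shape function $\lambda$ and an oscillating factor
$\omega$. Extending a result of Hirosawa \cite{H} for constant $\lambda$,
Hirosawa and Wirth \cite{HW} proved that the energy
\begin{equation}
\mathbb E_\lambda(t;u)=\frac12\int_{\R^n}
\big(\lambda^2(t)|\nabla u(t,x)|^2+|u_t(t,x)|^2\big)\,\d x
\end{equation}
of each non-zero solution stays between two positive multiples of $\lambda(t)$.
We reprove this as Theorems~\ref{thm:upper} and~\ref{thm:lower}.

Let $m\ge2$, $a\in C^m([0,\infty))$, $\lambda\in C^2([0,\infty))$ and
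$\Lambda(t)=1+\int_0^t\lambda(s)\,\d s$. The hypotheses involve two positive
functions $\Theta$ and $\Xi$ and are understood uniformly in $t\ge0$.
\begin{description}
\item[(A1)] $\lambda>0$, \ $0\le\lambda'\lesssim\lambda^2/\Lambda$ \ and \
$|\lambda''|\lesssim\lambda^3/\Lambda^2$;
\item[(A2)] $0<c_1\le\omega\le c_2$;
\item[(A3)] the speed stabilises, in the sense that
\begin{equation}
\theta(t):=\int_0^t\lambda(s)|\omega(s)-1|\,\d s\lesssim\Theta(t);
\end{equation}
\item[(A4)] $|a^{(k)}|\lesssim\lambda\,\Xi^{-k}$ for $k=1,\dots,m$, \ and \
$\lambda\Xi\gtrsim\Theta$;
\item[(A5)] the scales $\Xi$ and $\Theta$ are linked by
\begin{equation}
G(t):=\int_t^\infty\lambda^{1-m}(s)\,\Xi^{-m}(s)\,\d s\lesssim\Theta^{1-m}(t).
\end{equation}
\end{description}
As in \cite{HW}, the upper bound also requires
\begin{description}
\item[(A1$_+$)] (A1) holds and $t\sqrt{\lambda(t)}\lesssim\Lambda(t)$.
\end{description}
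These are the assumptions of \cite{HW}, except that we do not need the two
further conditions $\lambda'\gtrsim\lambda^2/\Lambda$ and $\Theta\ll\Lambda$
imposed there. We shall work with $\theta$ in place of $\Theta$. By (A2)--(A5)
it satisfies
\begin{equation}\label{eq:theta}
0\le\theta'\lesssim\lambda,\qquad \theta\lesssim\Lambda,\qquad
\theta\lesssim\lambda\Xi,\qquad \theta\lesssim G^{-1/(m-1)}.
\end{equation}

The core of the proof in \cite{HW} is an $m$-step diagonalisation in a hierarchy
of symbol classes, during which the imaginary parts of the diagonal entries have
to be tracked. We need neither this nor any other recursion in $m$. The higher
derivatives of $a$ enter only in Lemma~\ref{lem:key}, which concerns the
coefficient alone and reduces the problem to second order. The rest is
Gronwall's inequality.

The zones, and the use of an integral equation for small frequencies, are taken
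from \cite{HW}. The quadratic form in Lemma~\ref{lem:energy} is that of the
Ermakov--Lewis invariant \cite{L}. Energies with such a correction were used by
Tarama \cite{T}, by Ghisi and Gobbino \cite{GG1} for energy conservation with
bounded speed and $m=2$, and by Ghisi, Gobbino and Reissig \cite{GGR} for
degenerate shape functions. Inequality \eqref{eq:interp} is a variant of the
classical Gagliardo--Nirenberg estimate for intermediate derivatives. Closest in
spirit is \cite{GG2}. For speeds between two positive constants on a bounded
time interval, Ghisi and Gobbino there construct a cascade of energies of all
orders and show that the resulting variational criteria of orders $k\ge2$ are
equivalent. What we add is the weighted estimate of Lemma~\ref{lem:key} on the
half-line. It shows that under (A1)--(A5) the coefficient itself, without any
smoothing, satisfies a second order criterion.

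{\sl Notation.} We write $f\lesssim g$ or $g\gtrsim f$ for $f\le Cg$, and
$f\approx g$ for $f\lesssim g\lesssim f$. The constants depend only on $m$,
$\lambda(0)$ and the constants in the hypotheses. In particular, they are
independent of time, frequency and data.

\section{Estimates of solutions}
For fixed $\xi\ne0$ the (unitary) Fourier transform $v(t)=\hat u(t,\xi)$ solves
$v''+|\xi|^2a^2v=0$. We put
\begin{equation}\label{eq:H}
H(t,\xi)=\lambda(t)|\xi|^2|v(t)|^2+\frac{|v'(t)|^2}{\lambda(t)},
\qquad\text{so that}\qquad
\frac{\mathbb E_\lambda(t;u)}{\lambda(t)}=\frac12\int_{\R^n}H(t,\xi)\,\d\xi.
\end{equation}
The two times
\begin{equation}
t_\xi^{(1)}=\inf\{t\ge0:|\xi|\Lambda(t)\ge1\},\qquad
t_\xi^{(2)}=\inf\{t\ge t_\xi^{(1)}:|\xi|\theta(t)\ge1\}
\end{equation}
cut $[0,\infty)$ into a pseudo-differential, an intermediate and a hyperbolic
zone, in this order. The first time is finite. The second may be infinite, and
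then there is no hyperbolic zone.

\subsection{A corrected energy}
The following criterion will serve in both of the last two zones.

\begin{lem}\label{lem:energy}
Let $\gamma$ be a positive $C^2$ function on an interval $I\subset[0,\infty)$
with $\gamma^2\approx1/\lambda$, $|\gamma\gamma'|\lesssim|\xi|$ and
\begin{equation}\label{eq:crit}
\int_I\Big(\frac{\gamma|\gamma''|}{|\xi|}
+|\xi|\,\big|a^2\gamma^2-\gamma^{-2}\big|\Big)\,\d t\lesssim1.
\end{equation}
Then $H(t,\xi)\approx H(s,\xi)$ for all $s,t\in I$.
\end{lem}

\begin{proof}
Set $y=|\xi|v/\gamma$, $z=\gamma v'-\gamma'v$ and $Q=|y|^2+|z|^2$. Since
$\gamma v'-z=\gamma\gamma'y/|\xi|$ is bounded by a multiple of $|y|$, we have
$Q\approx|y|^2+|\gamma v'|^2\approx H$. Differentiation gives
\[
y'=|\xi|\gamma^{-2}z,\qquad
z'=-\Big(|\xi|a^2\gamma^2+\frac{\gamma\gamma''}{|\xi|}\Big)y,
\]
and hence
\[
Q'=-2\,\mathrm{Re}(y\bar z)
\Big(\frac{\gamma\gamma''}{|\xi|}+|\xi|\big(a^2\gamma^2-\gamma^{-2}\big)\Big).
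\]
As $2|yz|\le Q$, the claim follows from \eqref{eq:crit} and Gronwall's
inequality, applied in both time directions.
\end{proof}

Our two choices for $\gamma$ will be $\alpha=a^{-1/2}$ and
$\beta=\lambda^{-1/2}$. The derivative $\alpha^{(k)}$ is a linear combination of
terms $\alpha\prod_i(a^{(k_i)}/a)$ with $\sum_ik_i=k$, and likewise for $\beta$.
Thus (A1), (A2) and (A4) give
\begin{equation}\label{eq:ab}
\begin{gathered}
|\alpha^{(k)}|\lesssim\lambda^{-1/2}\,\Xi^{-k}\quad(1\le k\le m),\qquad
|\beta^{(k)}|\lesssim\lambda^{-1/2}(\lambda/\Lambda)^k\quad(k=1,2),\\
|\alpha-\beta|=\lambda^{-1/2}|\omega^{-1/2}-1|\lesssim\lambda^{-3/2}\,\theta'.
\end{gathered}
\end{equation}

\subsection{Why are two derivatives enough?}
Stabilisation controls $\alpha-\beta$ in $L^1$, and (A5) controls
$\alpha^{(m)}$ in $L^1$. We interpolate between the two on intervals of length
$\theta/\lambda$.

\begin{lem}\label{lem:key}
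Assume (A1)--(A5). Whenever $\theta(T)>0$,
\begin{equation}\label{eq:key}
\int_T^\infty\alpha|\alpha''|\,\d t\lesssim\frac1{\theta(T)}.
\end{equation}
\end{lem}

\begin{proof}
{\sl Step 1.} On a compact interval $J$ of length $\ell$, all $f\in C^m(J)$ and
$g\in C^2(J)$ satisfy
\begin{equation}\label{eq:interp}
\|f''\|\lesssim\|g''\|+\ell^{-2}\|f-g\|+\ell^{m-2}\|f^{(m)}\|,
\end{equation}
where $\|\cdot\|$ is the norm of $L^1(J)$. By scaling we may take $J=[0,1]$. Let
$P$ and $L$ be the Taylor polynomials at $0$ of $f$ and $g$, of orders $m-1$ and
$1$ respectively. Since $\|h\|\le\|h'\|$ whenever $h(0)=0$, we have
\[
\|f-P\|\le\|f''-P''\|\le\|f^{(m)}\|,\qquad\|g-L\|\le\|g''\|.
\]
The polynomials of degree less than $m$ form a finite-dimensional space, so
\[
\|P''\|=\|(P-L)''\|\lesssim\|P-L\|\le\|f^{(m)}\|+\|f-g\|+\|g''\|.
\]
Adding $\|f''-P''\|$ gives \eqref{eq:interp}.

{\sl Step 2.} Define $s_0=T$ and $\Lambda(s_{j+1})=\Lambda(s_j)+\theta(s_j)$.
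Then $s_j\to\infty$, because $\theta(s_j)\ge\theta(T)>0$. On
$J=[s_j,s_{j+1}]$ each of the non-decreasing functions $\theta$, $\Lambda$,
$\lambda$ changes by at most a bounded factor. This follows for $\theta$ from
$\theta'\lesssim\Lambda'$, for $\Lambda$ from $\theta\lesssim\Lambda$, and then
for $\lambda$ from $\lambda'/\lambda\lesssim\Lambda'/\Lambda$. Since
$\int_J\lambda\,\d t=\theta(s_j)$, we obtain $\ell\approx\theta/\lambda$ and
$\alpha\approx\lambda(s_j)^{-1/2}$ throughout $J$.

Apply \eqref{eq:interp} with $f=\alpha$ and $g=\beta$, multiply by
$\lambda(s_j)^{-1/2}$, insert \eqref{eq:ab} and sum over $j$. The result is
\[
\int_T^\infty\alpha|\alpha''|\,\d t\lesssim\int_T^\infty
\Big(\frac{\Lambda'}{\Lambda^2}+\frac{\theta'}{\theta^2}
+\theta^{m-2}\lambda^{1-m}\Xi^{-m}\Big)\,\d t .
\]
By \eqref{eq:theta} the last term is at most a constant times
$-G^{\frac1{m-1}-1}G'$. Now all three terms integrate explicitly, and
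\eqref{eq:theta} yields
\[
\int_T^\infty\alpha|\alpha''|\,\d t\lesssim
\frac1{\Lambda(T)}+\frac1{\theta(T)}+G(T)^{\frac1{m-1}}
\lesssim\frac1{\theta(T)}.\qedhere
\]
\end{proof}

\subsection{The intermediate and the hyperbolic zone}
It remains to insert $\beta$ and $\alpha$ into Lemma~\ref{lem:energy}.

\begin{lem}\label{lem:high}
Assume (A1)--(A5). Then $H(t,\xi)\approx H(t_\xi^{(1)},\xi)$ for all
$t\ge t_\xi^{(1)}$.
\end{lem}

\begin{proof}
In the intermediate zone $I$, between $t_\xi^{(1)}$ and $t_\xi^{(2)}$, we have
$|\xi|\Lambda\ge1$ and $|\xi|\int_I\theta'\,\d t\le1$. Take $\gamma=\beta$. By
\eqref{eq:ab},
\[
|\beta\beta'|\lesssim\frac1\Lambda\le|\xi|,\qquad
\beta|\beta''|\lesssim\frac{\Lambda'}{\Lambda^2},\qquad
|a^2\beta^2-\beta^{-2}|=\lambda|\omega^2-1|\lesssim\theta'.
\]
So \eqref{eq:crit} holds and Lemma~\ref{lem:energy} applies.

In the hyperbolic zone $t\ge t_\xi^{(2)}$ we have $|\xi|\theta\ge1$. Take
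$\gamma=\alpha$. By \eqref{eq:ab} and \eqref{eq:theta},
\[
|\alpha\alpha'|\lesssim\frac1{\lambda\Xi}\lesssim\frac1\theta\le|\xi|,\qquad
a^2\alpha^2-\alpha^{-2}=0.
\]
Here \eqref{eq:crit} follows from Lemma~\ref{lem:key} with $T=t_\xi^{(2)}$, and
Lemma~\ref{lem:energy} applies again.
\end{proof}

\subsection{The pseudo-differential zone}
This is the only place where (A1$_+$) is used.

\begin{lem}\label{lem:low}
Assume (A1$_+$) and (A2). For $0\le t\le t_\xi^{(1)}$,
\begin{equation}\label{eq:low}
H(t,\xi)\lesssim(1+|\xi|^2)|\hat u_1(\xi)|^2+|\hat u_2(\xi)|^2.
\end{equation}
\end{lem}

\begin{proof}
If $t_\xi^{(1)}=0$ this is clear. Otherwise $|\xi|\Lambda(t)\le1$, and
monotonicity of $\lambda$ gives $|\xi|(t-s)\lambda(s)\le1$ for $0\le s\le t$.
With $K=|\hat u_1(\xi)|+|\hat u_2(\xi)|$, Taylor's formula and the equation for
$v$ show that
\[
|v(t)|\le(1+t)K+|\xi|^2\int_0^t(t-s)a^2(s)|v(s)|\,\d s
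\le(1+t)K+c_2^2\int_0^t|\xi|\lambda(s)|v(s)|\,\d s .
\]
Gronwall's inequality gives $|v(t)|\le\mathrm e^{c_2^2}(1+t)K$. Using
$\int_0^t\lambda^2\,\d s\le\lambda(t)\Lambda(t)$, we deduce
\[
|v'(t)|\le K+|\xi|^2\int_0^ta^2(s)|v(s)|\,\d s\lesssim K+|\xi|\lambda(t)(1+t)K.
\]
Therefore
\[
H(t,\xi)\lesssim
\Big(\frac1{\lambda(0)}+\frac{(1+t)^2\lambda(t)}{\Lambda^2(t)}\Big)K^2.
\]
The bracket is bounded, by (A1) for $t\le1$ and by (A1$_+$) for $t\ge1$.
\end{proof}

\section{Energy inequalities}
\subsection{The upper bound}
We first recover \cite[Theorem~3.1]{HW}.

\begin{thm}\label{thm:upper}
Assume (A1$_+$) and (A2)--(A5). There is a constant $C$, depending only on the
coefficient, such that every solution of \eqref{eq:CP} satisfies
\begin{equation}
\mathbb E_\lambda(t;u)\le C\lambda(t)\big(\|u_1\|_{H^1}^2+\|u_2\|_{L^2}^2\big),
\qquad t\ge0.
\end{equation}
\end{thm}

\begin{proof}
Lemma~\ref{lem:high} extends \eqref{eq:low} to all $t\ge0$. Integrate over $\xi$
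and use \eqref{eq:H}.
\end{proof}

\subsection{The lower bound}
The counterpart \cite[Theorem~3.2]{HW} needs neither (A1$_+$) nor a density
argument.

\begin{thm}\label{thm:lower}
Assume (A1)--(A5). For all data $(u_1,u_2)\ne(0,0)$ in
$H^1(\R^n)\times L^2(\R^n)$ there is a constant $c>0$, depending on the data,
such that
\begin{equation}
\mathbb E_\lambda(t;u)\ge c\,\lambda(t),\qquad t\ge0.
\end{equation}
\end{thm}

\begin{proof}
Let $\xi\ne0$ and $(\hat u_1(\xi),\hat u_2(\xi))\ne(0,0)$; these $\xi$ form a
set of positive measure. By uniqueness for the ordinary differential equation,
the continuous function $H(\cdot,\xi)$ has no zero. It is therefore bounded away
from zero on $[0,t_\xi^{(1)}]$, and by Lemma~\ref{lem:high} on $[0,\infty)$.
The function $\inf_{t\ge0}H(t,\xi)$ is measurable, since it suffices to use
rational $t$. In view of \eqref{eq:H} we may take
$c=\frac12\int_{\R^n}\inf_{t\ge0}H(t,\xi)\,\d\xi>0$.
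\end{proof}

\begin{rem}
For bounded $\lambda$ we also obtain the uniform law
$\mathbb E_\lambda(t;u)\approx\mathbb E_\lambda(0;u)$, as in \cite{H}, with
constants that now depend on $\sup\lambda$ as well. Indeed,
$F=|\xi|^2|v|^2+|v'|^2\approx H$ then satisfies
$|F'|\le|\xi||1-a^2|F\lesssim|\xi|\lambda F$, and the integral of $|\xi|\lambda$
over the pseudo-differential zone is at most $1$.
\end{rem}

\section{An example and a counter-example}
The proofs are complete. We close with comments on Lemma~\ref{lem:key} and on
(A1$_+$).

\begin{expl}(The gain from interpolation)
The polynomial scales in \cite{HW} are $\lambda=(1+t)^p$, $\Theta=(1+t)^{1+q}$
with $0\le q<p$, and $\Xi=(1+t)^r$. The smallest exponent allowed by (A5) is
$r=1-(p-q)(1-1/m)$. For this exponent the pointwise estimate \eqref{eq:ab}
reads
\[
\alpha|\alpha''|\lesssim(1+t)^{-2-q}\,(1+t)^{(p-q)(1-2/m)}.
\]
If $m=2$, integration gives \eqref{eq:key} directly. If $m>2$, the second factor
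is unbounded, which is why higher order constructions appear to be necessary.
When $\theta\approx\Theta$ for large $t$, Lemma~\ref{lem:key} shows that this
factor disappears on average.
\end{expl}

\begin{expl}((A1) does not imply (A1$_+$))
This was left open in \cite{HW}. The function
$h(\tau)=\tau\big(\frac32+\sin(\frac14\log(1+\tau))\big)$, $\tau\ge0$, satisfies
$\frac14\le h'\le\frac{11}4$ and has bounded second derivative. Define $\Lambda$
by $t=\int_0^{\log\Lambda(t)}\mathrm e^{\tau-h(\tau)}\,\d\tau$. This is possible
for all $t\ge0$, since $h(\tau)\le\tau$ on a set of infinite measure. Then
$\lambda=\Lambda'=\mathrm e^{h(\log\Lambda)}$ satisfies
\[
\lambda'=h'\,\frac{\lambda^2}\Lambda,\qquad
\lambda''=\big(h''+2(h')^2-h'\big)\frac{\lambda^3}{\Lambda^2},
\]
with the derivatives of $h$ taken at $\log\Lambda$. So (A1) holds, even with
$\lambda'\approx\lambda^2/\Lambda$. But $\lambda=\Lambda^{5/2}$ at arbitrarily
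large times, so (A1$_+$) fails.
\end{expl}

\end{document}
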